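\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\rv}[1]{\mathsf{#1}}
\newcommand{\rS}{\rv{S}}\newcommand{\rT}{\rv{T}}\newcommand{\rU}{\rv{U}}
\newcommand{\rX}{\rv{X}}\newcommand{\rY}{\rv{Y}}\newcommand{\rZ}{\rv{Z}}
\newcommand{\rA}{\rv{A}}\newcommand{\rB}{\rv{B}}
\newcommand{\E}{\mathbb{E}}\newcommand{\one}{\mathbf{1}}
\newcommand{\dH}{d_{\mathrm H}}\newcommand{\defeq}{\coloneqq}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Channel Interconversion: Second-Order Rates\\ and the Necessity of Digital Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With common randomness, a discrete memoryless channel $V$ simulates another channel $W$ at the ratio of their capacities. We determine the second-order correction to this rate for almost all pairs of channels, namely whenever $V$ has positive entries and shares no nontrivial cross-ratio with $W$. The correction is the root of an integral equation in the two dispersions, and it is strictly positive for all errors up to $1/4$. When the two channels have the same ratio of dispersion to capacity, the optimal error at the first-order rate tends to $1/e$, whereas no-signaling codes make it vanish. The converse rests on a structure theorem: for such pairs, every joint code that is optimal to first order lets the receiver recover nearly all input symbols of $V$. The same theorem gives, with the exact constant, the speed at which the expected distortion of joint source-channel coding approaches Shannon's limit. Under the corresponding cross-ratio condition the gap is of order $\sqrt{(\ln n)/n}$, and separate source and channel coding attains it.
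\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{hannel interconversion} asks how many uses $m$ of a resource channel $V$ are needed to reproduce $n$ uses of a target channel $W$, on every input and up to an error $\epsilon$ in total variation. With unlimited common randomness, the first-order answer is $m\approx nC(W)/C(V)$~\cite{bsst}: channel coding turns $V$ into noiseless bits, and the reverse Shannon theorem turns the bits into $W$. Each step has a known correction of order $\sqrt n$, due to Strassen for coding~\cite{strassen,hayashi,ppv} and to Cao, Ramakrishnan, Berta and Tomamichel for simulation~\cite{crbt}. As observed in~\cite{crbt}, the two corrections have opposite signs, so conversion between a noisy and a noiseless channel is irreversible at second order.

This leaves open the case of two noisy channels. Passing through bits gives only an upper bound on $m$, and it can be wasteful: $V$ simulates itself without loss, because the noise of the resource serves as the noise of the target. In the conversion of distributions and of entangled states, such a cancellation, called resonance, occurs whenever the two resources have the same ratio of variance to mean~\cite{kh,kct}. We will see that the same happens for channels under no-signaling assistance. For common randomness, a bound that rules out resonance must therefore go beyond the usual meta-converses, which also apply to no-signaling codes.

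We prove such a bound and a matching achievability bound. They give the second-order rate of interconversion for all pairs of channels outside an explicit null set. The main step shows that, for these pairs, a code can be optimal to first order only if it is essentially a channel code for $V$. Its performance then has a threshold that is fixed before the noise is drawn.

Interconversion is surveyed in~\cite{stw}. It was studied with limited common randomness in~\cite{hybga}, and its strong converse exponent was found in~\cite{oyb}. To our knowledge, no second-order formula was known beyond the two cases in which one channel is noiseless.

The problem is closely related to joint source-channel coding. Gastpar, Rimoldi and Vetterli characterized when uncoded transmission is optimal~\cite{grv}. Our structure theorem is a counterpart for codes of arbitrary length. The second-order rate under an excess-distortion criterion is known~\cite{wik,kv}, but the speed of convergence of the expected distortion has been open since the work of Pilc~\cite{pilc}. Separate coding gives a gap of $O(\sqrt{(\ln n)/n})$, and Kochman, Ordentlich and Polyanskiy proved a lower bound of $\Omega(1/\sqrt n)$ for a binary symmetric source and channel with bandwidth expansion~\cite{kop}. We determine the gap, including its constant, outside an explicit exceptional set.

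Our proofs use several known ideas: revealing a random subset of the unknown symbols to control posterior correlations~\cite{montanari}, the hypercontractive argument of Kahn, Kalai and Linial~\cite{kkl,tal94}, rejection sampling as in~\cite{crbt}, and unequal error protection~\cite{csiszar,wik}. Influence bounds were combined with entropy identities, for a different purpose, in~\cite{rm}.

Section~\ref{sec:overview} states the results. Section~\ref{sec:structure} proves the structure theorem, and Section~\ref{sec:asymptotic} derives the second-order rate. Sections~\ref{sec:ns} and~\ref{sec:jscc} treat no-signaling codes and source-channel coding. Section~\ref{sec:conclusion} lists what remains open.

\section{Overview of the Main Results}\label{sec:overview}

\subsection{Notation and definitions}
\begin{itemize}
\item All alphabets are finite, and information is measured in nats. Random variables are written in sans serif. For a sequence $y$, we write $y_{-j}$ for $y$ without its $j$-th entry and $P_y$ for its type.
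\item $\norm{\cdot}$ is the $\ell_1$ norm, $\dH$ is the Hamming distance, and $\Phi$ is the standard normal distribution function.
\item A channel $K$ has rows $K_x=K(\cdot|x)$, capacity $C(K)$, and output distribution $PK$ on input $P$. We delete outputs that no input can produce, and we merge identical rows of the resource channel. Neither operation affects our problems.
\item The dispersions $v_{\min}(K)$ and $v_{\max}(K)$ are the extreme values of $\sum_xP(x)\Var_{K_x}[\ln(K_x/PK)]$ over capacity-achieving $P$. Every value between them is attained.
\item The \emph{cross-ratios} of a nonnegative matrix $K$ are the numbers
\begin{equation}
\frac{K(b|a)\,K(b'|a')}{K(b'|a)\,K(b|a')}
\end{equation}
in which all four entries are positive. They do not change under transposition or under positive scaling of rows and columns.
\item A pair $(V,K)$ is \emph{unmatched} if all entries of $V$ are positive and $V$ and $K$ have no common cross-ratio other than $1$. The matrix $K$ may have zeros.
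\end{itemize}
For given alphabets, almost all pairs of channels are unmatched, since the others satisfy one of finitely many nontrivial polynomial equations. Two binary symmetric channels (BSCs) with distinct crossover probabilities in $(0,\frac12)$ are unmatched.

\subsection{Problem setup}
Let $V$ be a channel from $\set X$ to $\set Y$ and $W$ a channel from $\set S$ to $\set T$, both of positive capacity. A \emph{deterministic code} is a pair of maps $f:\set S^n\to\set X^m$ and $g:\set Y^m\to\set T^n$. A \emph{randomness-assisted code} is a random pair $(f,g)$ independent of the input; this covers both common and private randomness. It simulates the channel
\begin{equation}
\widetilde W(t|s)=\E\big[V^{\otimes m}\big(g^{-1}(t)\,\big|\,f(s)\big)\big],
\end{equation}
and its error is $\max_s\frac12\norm{\widetilde W_s-W^{\otimes n}_s}$. Let $m^\star_\epsilon(n)$ be the least $m$ for which error at most $\epsilon$ is possible.

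A \emph{no-signaling code} is a conditional pmf $N(x,t|s,y)$ whose $x$-marginal does not depend on $y$ and whose $t$-marginal does not depend on $s$. It simulates $\widetilde W(t|s)=\sum_{x,y}N(x,t|s,y)V^{\otimes m}(y|x)$.

\subsection{Asymptotic results}
Put $\rho\defeq C(W)/C(V)$ and
\begin{equation}
G(z)\defeq\begin{cases}\Phi\big(z/\sqrt{\rho\, v_{\min}(V)}\big)&z\ge0,\\ \Phi\big(z/\sqrt{\rho\, v_{\max}(V)}\big)&z<0.\end{cases}
\end{equation}
If $V$ has positive entries, then $v_{\min}(V)>0$, because a row with zero variance would equal $PV$. Define
\begin{equation}
\Psi_\epsilon(\beta)\defeq\max_{v_{\min}(W)\le v\le v_{\max}(W)}\ \int_0^{1-\epsilon}\frac{du}{G\big(\beta-\sqrt v\,\Phi^{-1}(u)\big)} .
\end{equation}
This function of $\beta$ is continuous and strictly decreasing from $\infty$ to $1-\epsilon$. Let $\beta_\epsilon$ be the solution of $\Psi_\epsilon(\beta)=1$.

\begin{theorem}[Second-Order Rate of Interconversion]\label{thm:main}
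If $(V,W)$ is unmatched, then for every $\epsilon\in(0,1)$,
\begin{equation}
m^\star_\epsilon(n)\,C(V)=n\,C(W)+\beta_\epsilon\sqrt n+o(\sqrt n).
\end{equation}
\end{theorem}

Bounding the integrand below by $1$ for $u<\frac12$ and by $2$ for $u\ge\frac12$ gives $\Psi_\epsilon(0)>1$ when $\epsilon\le\frac14$. Thus $\beta_\epsilon>0$ for all such $\epsilon$, whatever the dispersions are.

Suppose now that each channel has a single dispersion, and put $\sigma^2\defeq v(W)$ and $\tau^2\defeq\rho\,v(V)$. Then $\beta_\epsilon$ solves
\begin{equation}\label{eq:simple}
\int_0^{1-\epsilon}\frac{du}{\Phi\big((\beta-\sigma\Phi^{-1}(u))/\tau\big)}=1 .
\end{equation}
As $\tau\to0$ or $\sigma\to0$, the solution tends to $\sigma\Phi^{-1}(1-\epsilon)$ or $\tau\Phi^{-1}(1-\epsilon)$. These are the terms for simulation and for coding. For $\sigma,\tau>0$ it is strictly smaller than their sum, since at that value of $\beta$ the integrand is below $1/(1-\epsilon)$.

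\begin{theorem}[No-Signaling Assistance]\label{thm:ns}
Let $V$ and $W$ be any channels, each with a single positive dispersion. For $m=\lfloor(nC(W)+\beta\sqrt n)/C(V)\rfloor$, the least error of a no-signaling code converges to
\begin{equation}
\epsilon^{\mathrm{NS}}(\beta)\defeq\sup_{z\in\mathbb R}\Big[\Phi\Big(\frac{z-\beta}{\tau}\Big)-\Phi\Big(\frac z\sigma\Big)\Big].
\end{equation}
\end{theorem}

In the resonant case $\sigma=\tau$ we have $\epsilon^{\mathrm{NS}}(0)=0$, while the left side of~\eqref{eq:simple} at $\beta=0$ is $-\ln\epsilon$. Hence, for a resonant unmatched pair and $m=\lfloor\rho n\rfloor$, the least error tends to $0$ with no-signaling assistance and to $1/e$ with common randomness. A BSC with small crossover probability and a suitable binary erasure channel form such a pair. In contrast, the two kinds of assistance have the same second-order term for coding and for simulation~\cite{ppv,matthews,crbt}.

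The hypothesis of Theorem~\ref{thm:main} cannot be dropped. For BSCs with crossover probabilities $p$ and $p'$, the limiting error at $m=\lfloor\rho n\rfloor$ tends to $1/e$ as $p'\to p$, but it is $0$ at $p'=p$.

\subsection{Results on joint source-channel coding}
Consider a memoryless source $P$ with full support on $\set S$, a distortion measure $d:\set S\times\set T\to[0,\infty)$, and its distortion-rate function $D(\cdot)$. Let $\rho>0$ now be any bandwidth ratio. Let $D_n$ be the least expected distortion per symbol of a code with $n$ source symbols and $m=\lfloor\rho n\rfloor$ uses of $V$. Shannon's limit is $D^\star\defeq D(\rho C(V))$. Assume $D(\infty)<D^\star<D(0)$, and put $\lambda\defeq-1/D'(\rho C(V))$.

\begin{theorem}[Distortion Redundancy]\label{thm:jscc}
If $V$ and the matrix $e^{-\lambda d(s,t)}$ are unmatched, then
\begin{equation}
D_n=D^\star+\frac{1+o(1)}{\lambda}\sqrt{\frac{\rho\,v_{\min}(V)\ln n}{n}} .
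\end{equation}
\end{theorem}

For a given positive channel and distortion measure, the hypothesis excludes finitely many slopes $\lambda$. For uniform bits, Hamming distortion and a BSC with crossover probability $p\in(0,\frac12)$, we have $\lambda=\ln\frac{1-D^\star}{D^\star}$. The hypothesis then says $D^\star\ne p$, that is, $\rho\neq1$. At $\rho=1$, uncoded transmission gives $D_n=D^\star$.

\section{The Structure of Near-Optimal Codes}\label{sec:structure}

Throughout this section, $V$ has distinct rows and entries at least $\alpha>0$. We fix a pmf $P$ with full support on $\set S$ and a family $R=(R_t)_{t\in\set T}$ of pmfs on $\set S$ such that $(V,R)$ is unmatched. In the applications, $R$ is the backward channel of the target. We assume $m\le rn$ for a fixed $r$. The letter $c$ denotes constants that depend only on these data. Define
\begin{equation}
\imath(s,t)\defeq\sum_{i=1}^n\ln\frac{R_{t_i}(s_i)}{P(s_i)} .
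\end{equation}
A deterministic code defines $\rS\sim P^{\otimes n}$, $\rX=f(\rS)$, $\rY\sim V^{\otimes m}(\cdot|\rX)$ and $\rT=g(\rY)$.

\subsection{Near-Optimal Codes Are Digital}

\begin{theorem}\label{thm:digital}
For every $\delta>0$ there is $\gamma>0$ such that the following holds for all large $n$ and all deterministic codes. Let $\set E$ be an event determined by $(\rS,\rY)$, of probability at least $e^{-\gamma n}$, on which $\imath(\rS,\rT)\ge mC(V)-\gamma n$. Under the law conditioned on $\set E$, let $\rX'$ be a conditionally independent copy of $\rX$ given $\rY$. Then $\E\,\dH(\rX,\rX')\le\delta n$.
\end{theorem}

The idea is as follows. Near-optimality forces the posterior of a typical source symbol to be close to one of the finitely many $R_t$. If $\rT$ depended on the noise, then changing a single output symbol would often move this posterior from one $R_t$ to another. By Bayes' rule, such a move exhibits a common cross-ratio.

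We use three lemmas, which are proved in the Appendix.

\begin{lemma}\label{lem:entropy}
If a single symbol $\rY$ has law $V_{\rX}$ given $(\rX,\rv N)$, then $H(\rX|\rv N)\le c\sqrt{I(\rX;\rY|\rv N)}$.
\end{lemma}

\begin{lemma}\label{lem:gap}
If the $R_t$ are distinct, there is $\theta>0$ such that $\norm{R_t-R_{t'}}\ge3\theta$ for $t\ne t'$ and the following holds. Let $\pi$ be a pmf on $\set S\times\set X$, let $b,b'\in\set Y$, and let $\pi'(s,x)\propto\pi(s,x)V(b'|x)/V(b|x)$. If the $\set S$-marginals of $\pi$ and $\pi'$ are within $\theta$ of $R_t$ and $R_{t'}$, respectively, with $t\neq t'$, then $H(\rX|\rS)_\pi\ge\theta$.
\end{lemma}

\begin{lemma}[cf.~\cite{kkl,tal94}]\label{lem:kkl}
There is a nondecreasing function $\omega$, depending only on $\alpha$ and with $\omega(b)\to0$ as $b\to0$, for which the following holds. Let $\varphi$ be a real function on a product of finite probability spaces whose atoms have mass at least $\alpha$. Let $\partial_j\varphi\defeq\varphi-\E_j\varphi$, where $\E_j$ averages over coordinate $j$. If $\Pr[\partial_j\varphi\neq0]\le b$ for every $j$, then $\Var\varphi\le\omega(b)\sum_j\E(\partial_j\varphi)^2$.
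\end{lemma}

The main work is in the next statement, where the laws of $\rS$ and $\rT$ are arbitrary.

\begin{proposition}\label{prop:core}
Let the $R_t$ be distinct. For $n$ in an infinite set, let $(\rS,\rY,\rT)$ take values in $\set S^n\times\set Y^m\times\set T^n$, where $\rY$ has law $V^{\otimes m}(\cdot|\rX)$ given $\rS$, and $\rX$ is a function of $\rS$. Suppose that
\begin{equation}
H(\rT|\rY)=o(n),\qquad \Delta\defeq\E\,D\big(p_{\rS|\rY\rT}\,\big\|\,R_{\rT_1}\times\cdots\times R_{\rT_n}\big)=o(n).
\end{equation}
Then $H(\rT|\rX)=o(n)$ and $H(\rX|\rT)=o(n)$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,\frac13)$. The constants $c$ do not depend on $\eta$, but the $o(n)$ terms may.

\emph{Step 1: Revealing source symbols.} Let $\rU_1,\dots,\rU_n$ be independent uniform variables on $[0,1]$, independent of $(\rS,\rY,\rT)$. Let $\rZ^q_i=\rS_i$ if $\rU_i\le q$, and let $\rZ^q_i$ be an erasure symbol otherwise. For any functions $\rv M,\rv N$ of $(\rS,\rY,\rT)$,
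\begin{equation}\label{eq:pin}
\int_a^1\sum_iI(\rv M;\rS_i|\rv N,\rZ^q_{-i})\,dq=I(\rv M;\rS|\rv N,\rZ^a).
\end{equation}
Indeed, $I(\rv M;\rZ^q|\rv N)$ is multilinear in the $n$ revealing probabilities, and the summands are its partial derivatives. Since the $\rY_j$ are independent given $\rS$, we also have
\begin{equation}\label{eq:budget}
\sum_jI(\rY_j;\rS|\rY_{-j},\rZ^a)\le I(\rY;\rS|\rZ^a)\le(1-a)\,n\ln|\set S| .
\end{equation}
Let $F_i^q(y)$ be the conditional pmf of $\rS_i$ given $\rZ^q_{-i}$ and $\rY=y$. It is defined for every $y$, since $V$ is positive.

Apply~\eqref{eq:pin} with $a=0$ to $(\rv M,\rv N)=(\rS,(\rY,\rT))$ and to $(\rT,\rY)$. This gives
\[
\int_0^1\sum_i\E\,D\big(p_{\rS_i|\rY\rT\rZ^q_{-i}}\big\|R_{\rT_i}\big)\,dq=\Delta,\qquad
\int_0^1\sum_iI(\rT;\rS_i|\rY,\rZ^q_{-i})\,dq\le H(\rT|\rY).
\]
By Pinsker's inequality, $\int_0^1\sum_i\E\norm{F_i^q(\rY)-R_{\rT_i}}^2dq=o(n)$. Next apply~\eqref{eq:pin} to $(\rS_k,\rY)$ with $a=0$, and to $(\rY_j,\rY_{-j})$ with $a=1-\eta$, using~\eqref{eq:budget}. By Markov's inequality, we can fix $p\in[0,\frac13]$ and $q\in[1-\eta,1]$, depending on $n$, such that
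\begin{align}
\sum_i\E\big[\norm{F^p_i(\rY)-R_{\rT_i}}^2+\norm{F^q_i(\rY)-R_{\rT_i}}^2\big]&=o(n),\label{eq:close}\\
\sum_{i,k}I(\rS_k;\rS_i|\rY,\rZ^p_{-i})&\le cn,\label{eq:tame}\\
\sum_{i,j}I(\rY_j;\rS_i|\rY_{-j},\rZ^q_{-i})&\le cn.\label{eq:energy}
\end{align}
Lemma~\ref{lem:entropy}, the Cauchy--Schwarz inequality and~\eqref{eq:budget} with $a=q$ give
\begin{equation}\label{eq:known}
\sum_jH(\rX_j|\rY,\rZ^q)\le\sum_jH(\rX_j|\rY_{-j},\rZ^q)\le c\sqrt\eta\,n .
\end{equation}

\emph{Step 2: One output symbol moves few posteriors.} Say that $y$ is \emph{clean for $i$, with label $t$}, if $F_i^p(y)$ and $F_i^q(y)$ are both within $\theta$ of $R_t$. Say that $y$ has an \emph{$(i,j)$-jump} if $y$ and some $y'$ that differs from it only in coordinate $j$ are clean for $i$ with different labels. Call $i$ \emph{tame} if $\sum_kI(\rS_i;\rS_k)\le\eta^{-1/4}$ under the posterior of $\rS$ given the observed value of $(\rY,\rZ^p_{-i})$. Let $\set K_{ij}$ be the event that $i$ is tame and $\rY$ has an $(i,j)$-jump. It is determined by $(\rY,\rZ^p_{-i},\rZ^q_{-i})$.

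We claim that, for every $j$ and every outcome,
\begin{equation}\label{eq:mult}
\#\{i:\ \rU_i>p\text{ and }\set K_{ij}\text{ holds}\}\le c\,\eta^{-1/4}.
\end{equation}
Fix one of the at most $|\set Y|$ choices of $y'$, and let $\set I$ be the set of counted indices whose jump uses $y'$. Let $\mu$ and $\mu'$ be the posteriors of $\rS$ given $\rZ^p$ and the outputs $\rY$ and $y'$, respectively. Then $\mu'\le\alpha^{-2}\mu$. For $i\in\set I$ the entry $\rZ_i^p$ is erased, so $\mu$ and $\mu'$ are also the posteriors given $\rZ^p_{-i}$. Their $i$-th marginals are thus at distance at least $\theta$.

Choose $\chi_i:\set S\to\{\pm1\}$ with $(\E_{\mu'}-\E_\mu)\chi_i(\rS_i)\ge\theta$, and put $\chi=\sum_{i\in\set I}\chi_i(\rS_i)$. Then
\[
\theta^2|\set I|^2\le\E_{\mu'}(\chi-\E_\mu\chi)^2\le\alpha^{-2}\Var_\mu\chi
\le\alpha^{-2}\sum_{i,k\in\set I}\sqrt{2I(\rS_i;\rS_k)_\mu}\le\alpha^{-2}|\set I|\sqrt{2|\set I|\eta^{-1/4}},
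\]
where the last two steps use Pinsker's inequality and tameness. This proves~\eqref{eq:mult}.

\emph{Step 3: Jumps are rare.} Let $h_j(\cdot)$ denote the entropy of the posterior of $\rX_j$ given the observed value of the argument. The posterior of $\rS$ given $(\rY,\rZ^p_{-i},\rZ^q_{-i})$ equals the posterior given $(\rY,\rZ^q_{-i})$. Apply Lemma~\ref{lem:gap} to the law of $(\rS_i,\rX_j)$ under it. We obtain
\[
\theta\Pr[\set K_{ij}]\le\E\big[\one_{\set K_{ij}}\,h_j(\rY,\rZ^q_{-i},\rS_i)\big]\le3\,\E\big[\one_{\set K_{ij}}\one\{\rU_i>p\}\,h_j(\rY,\rZ^q)\big].
\]
For the second inequality, note that the first integrand is independent of $\rU_i$. The event $p<\rU_i\le q$ has probability at least $\frac13$, and on it $\rZ^q=(\rZ^q_{-i},\rS_i)$. Summing with~\eqref{eq:mult} and~\eqref{eq:known} gives $\sum_{i,j}\Pr[\set K_{ij}]\le c\eta^{1/4}n$.

Let $\set B_i$ be the set of all $y$ that are not clean for $i$ or have an $(i,j)$-jump for some $j$. It is determined by $(\rS,\rU)$. Put $b_i\defeq\Pr[\rY\in\set B_i|\rS,\rU]$. By~\eqref{eq:close}, \eqref{eq:tame} and the last bound,
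\begin{equation}\label{eq:bad}
\sum_i\E\, b_i\le c\eta^{1/4}n+o(n).
\end{equation}

\emph{Step 4: $\rT$ is nearly a function of $\rS$.} Define
\[
\varphi_{it}(y)\defeq\max\big\{0,\min\{1,\,2-\norm{F_i^q(y)-R_t}/\theta\}\big\}.
\]
If $F^q_i(y)$ is within $\theta$ of $R_{t'}$, then $\varphi_{it}(y)=\one\{t=t'\}$. Condition on $(\rS,\rU)$, so that $\rY$ has a product law whose factors have atoms of mass at least $\alpha$. The function $\varphi_{it}$ is constant on every line in direction $j$ that avoids $\set B_i$. Hence $\partial_j\varphi_{it}\neq0$ with probability at most $b_i/\alpha$.

Moreover, $\varphi_{it}$ is a $\theta^{-1}$-Lipschitz function of $F_i^q$, and $\E_j\varphi_{it}$ is its best mean-square approximation that ignores $y_j$. Therefore
\[
\E(\partial_j\varphi_{it})^2\le\theta^{-2}\,\E\norm{F^q_i(\rY)-p_{\rS_i|\rY_{-j}\rZ^q_{-i}}}^2\le2\theta^{-2}I(\rY_j;\rS_i|\rY_{-j},\rZ^q_{-i}).
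\]
Use Lemma~\ref{lem:kkl} when $b_i\le\eta^{1/8}$, and bound the variance by $1$ otherwise. By~\eqref{eq:energy} and~\eqref{eq:bad},
\[
\sum_{i,t}\E\Var\big(\varphi_{it}(\rY)\,\big|\,\rS,\rU\big)\le c\big(\omega(\eta^{1/8}/\alpha)+\eta^{1/8}\big)n+o(n).
\]
By~\eqref{eq:close}, the same bound holds with $\one\{\rT_i=t\}$ in place of $\varphi_{it}(\rY)$, after doubling $c$. Since $\rU$ is independent of $(\rS,\rT)$, the left side then equals $\sum_i\E[1-\sum_t\Pr[\rT_i=t|\rS]^2]$. This does not depend on $\eta$, so it is $o(n)$.

Let $\rT'_i$ be the most likely value of $\rT_i$ given $\rS$. Then $\E\,\dH(\rT,\rT')=o(n)$, and Fano's inequality gives $H(\rT|\rT')+H(\rT'|\rT)=o(n)$.

\emph{Step 5: Conclusion.} Since $I(\rS;\rY|\rX)=0$,
\[
H(\rT|\rX)\le H(\rT|\rY)+I(\rT,\rS;\rY|\rX)\le H(\rT|\rY)+H(\rT|\rS)=o(n).
\]
Since $\rT'$ and $\rX$ are functions of $\rS$, and $I(\rS;\rY|\rT)\le\Delta$,
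\[
I(\rX;\rY|\rT')\le H(\rT|\rT')+I(\rS;\rY|\rT,\rT')\le H(\rT|\rT')+\Delta=o(n).
\]
Apply Lemma~\ref{lem:entropy} to each $\rX_j$ with $\rv N=(\rX_1,\dots,\rX_{j-1},\rT')$. The chain rule and the Cauchy--Schwarz inequality give $H(\rX|\rT')\le c\sqrt{m\,I(\rX;\rY|\rT')}=o(n)$. Hence $H(\rX|\rT)=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digital}]
Merging letters $t$ with equal $R_t$ does not change $\imath$, so let the $R_t$ be distinct. If the theorem fails for some $\delta$, there are counterexamples with $n\to\infty$ and $\gamma\to0$. Let $(\rS,\widetilde\rY)$ have the law conditioned on $\set E$, and put $\rX=f(\rS)$ and $\rT=g(\widetilde\rY)$. Then
\begin{equation}\label{eq:kl}
D(p_\rS\|P^{\otimes n})+\E\,D\big(p_{\widetilde\rY|\rS}\big\|V^{\otimes m}_{\rX}\big)=-\ln\Pr[\set E]=o(n).
\end{equation}
Marton's inequality~\cite{marton} couples any law $\mu$ on $\set Y^m$ with any product law $\nu$ at expected Hamming distance at most $\sqrt{mD(\mu\|\nu)/2}$. So there is a $\rY$ with law $V^{\otimes m}_\rX$ given $\rS$ and with $\E\,\dH(\rY,\widetilde\rY)=o(n)$. Thus $H(\rT|\rY)\le H(\widetilde\rY|\rY)=o(n)$. As $I(\rS;\rY)\le mC(V)$,
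\[
\Delta=I(\rS;\rY,\rT)+D(p_\rS\|P^{\otimes n})-\E\,\imath(\rS,\rT)=o(n),
\]
and Proposition~\ref{prop:core} applies.

Let $\rX'$ be a conditionally independent copy of $\rX$ given $\widetilde\rY$. The pairs $(\rX',\rT)$ and $(\rX,\rT)$ have the same law, so $H(\rX'|\rX)\le H(\rT|\rX)+H(\rX'|\rT)=o(n)$. With~\eqref{eq:kl} and convexity,
\[
\E\,D\big(p_{\widetilde\rY|\rX\rX'}\big\|V_\rX^{\otimes m}\big)=I(\widetilde\rY;\rX'|\rX)+\E\,D\big(p_{\widetilde\rY|\rX}\big\|V_\rX^{\otimes m}\big)=o(n).
\]
Divergence from a product law is superadditive, so Pinsker's inequality gives $\sum_j\E\norm{p_{\widetilde\rY_j|\rX\rX'}-V_{\rX_j}}^2=o(n)$. By symmetry the same holds with $V_{\rX'_j}$. The rows of $V$ are distinct, so $\E\,\dH(\rX,\rX')=o(n)$, a contradiction.
\end{proof}

\subsection{A Finite-Blocklength Converse Bound}
For a channel $K$ and sequences $x,y$ of length $k$, define
\begin{equation}
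\jmath_K(x,y)\defeq\ln\frac{K^{\otimes k}(y|x)}{(P_xK)^{\otimes k}(y)} .
\end{equation}
We now show that every codeword commits to a level $L$. The quantity $\imath$ cannot substantially exceed $L$, and it drops by order $n$ when the channel delivers less than $L$.

\begin{proposition}\label{prop:threshold}
Let $\kappa\defeq16\ln^2\alpha$. For every $\delta>0$ there is $\gamma>0$ such that, for all large $n$, every deterministic code admits a function $L:\set X^m\to\mathbb R$ with the following property. For every $a>0$, outside an event of probability at most
\begin{equation}\label{eq:exceptional}
\big((m+1)^{|\set X|}+3\big)e^{-a}+4e^{-a^2/(\kappa\delta n)}+e^{-\gamma n},
\end{equation}
we have
\begin{gather}
\imath(\rS,\rT)\le\min\{L(\rX),\jmath_V(\rX,\rY)\}+2a,\label{eq:upper}\\
\imath(\rS,\rT)\ge mC(V)-\gamma n\quad\Longrightarrow\quad\jmath_V(\rX,\rY)\ge L(\rX)-3a.\label{eq:lower}
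\end{gather}
\end{proposition}

\begin{proof}
Take $\gamma$ from Theorem~\ref{thm:digital} with $\delta/2$ in place of $\delta$. For $x$ in the support of $\rX$, let $\set N(x)$ be the Hamming ball of radius $\delta n$ around $x$, and put
\[
\ell(x,y)\defeq\ln\frac{V^{\otimes m}(y|x)}{p_\rY(y)},\qquad
\ell^\circ(x,y)\defeq\ln\frac{V^{\otimes m}(y|x)}{\sum_{x'\in\set N(x)}p_\rX(x')V^{\otimes m}(y|x')} .
\]
Then $\ell^\circ(x,y)-\ell(x,y)=-\ln\Pr[\rX\in\set N(x)|\rY=y]\ge0$. Let $L(x)$ be a median of $\ell^\circ(x,\rY)$ given $\rX=x$. We bound three kinds of deviation.

First, direct summation gives $\E e^{\imath-\ell}\le1$ and $\E e^{\ell-\jmath_V}\le(m+1)^{|\set X|}$, the latter by summing over the types of $x$. So $\imath\le\ell+a$ and $\ell\le\jmath_V+a$, except with probability $((m+1)^{|\set X|}+1)e^{-a}$.

Second, let $\set E$ be the event that $\imath\ge mC(V)-\gamma n$ and $\ell^\circ-\ell>a$. If $\Pr[\set E]\ge e^{-\gamma n}$, then Theorem~\ref{thm:digital} and Markov's inequality show that $\rX'\in\set N(\rX)$ with probability at least $\frac12$ under the conditioned law. By the definition of $\set E$, that probability is at most
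\[
\sum_{y:\,\Pr[\set E|y]>0}\frac{p_\rY(y)\Pr[\set E|y]}{\Pr[\set E]}\cdot\frac{e^{-a}}{\Pr[\set E|y]}\le\frac{e^{-a}}{\Pr[\set E]} .
\]
Hence $\Pr[\set E]\le2e^{-a}+e^{-\gamma n}$ in all cases.

Third, fix $x$. Let $w_j(y)$ be the posterior probability of $\rX_j\ne x_j$ given $\rY=y$ and $\rX\in\set N(x)$. Then $\sum_jw_j(y)^2\le\sum_jw_j(y)\le\delta n$. Every cross-ratio of $V$ is at least $\alpha^2$, so Jensen's inequality gives
\[
\ell^\circ(x,y')-\ell^\circ(x,y)\le2\ln(1/\alpha)\sum_jw_j(y)\one\{y_j\ne y'_j\}.
\]
We use Talagrand's convex distance inequality~\cite{tal95} in the following form. If a function $\phi$ of independent variables satisfies $\phi(y')-\phi(y)\le\sum_ja_j(y)\one\{y_j\neq y_j'\}$ with $a_j\ge0$ and $\sum_ja_j(y)^2\le v$, then it deviates from its median by more than $a$ with probability at most $4e^{-a^2/(4v)}$. Thus $|\ell^\circ-L|\le a$, except with probability $4e^{-a^2/(\kappa\delta n)}$.

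Outside these events, $\imath\le\ell+a\le\min\{\ell^\circ,\jmath_V+a\}+a$, which gives~\eqref{eq:upper}. If moreover $\imath\ge mC(V)-\gamma n$, then $\jmath_V\ge\ell-a\ge\ell^\circ-2a\ge L-3a$.
\end{proof}

\section{Asymptotic Analysis in the Small-Deviation Regime}\label{sec:asymptotic}

We prove Theorem~\ref{thm:main}. Fix $\beta$ and let $m=\lfloor(nC(W)+\beta\sqrt n)/C(V)\rfloor$. Extra uses of $V$ can be ignored. It therefore suffices to show that, for large $n$, error $\epsilon$ is possible if $\beta>\beta_\epsilon$ and impossible if $\beta<\beta_\epsilon$. The following standard fact is proved in the Appendix.

\begin{lemma}\label{lem:clt}
Let $K$ be a channel, let $x$ run through input sequences of lengths $k\to\infty$, and let $\rY\sim K^{\otimes k}_x$. Along a subsequence, $(\jmath_K(x,\rY)-kC(K))/\sqrt k$ either tends to $-\infty$ in probability, or converges to a normal law with mean at most $0$ and variance in $[v_{\min}(K),v_{\max}(K)]$.
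\end{lemma}

Put
\[
A_s(t)\defeq\frac{\jmath_W(s,t)-nC(W)}{\sqrt n},\qquad \rB\defeq\frac{\jmath_V(\rX,\rY)-nC(W)}{\sqrt n}.
\]
Since $v_{\min}(V)>0$, Lemma~\ref{lem:clt} implies that, uniformly in $x$ and $z$,
\begin{equation}\label{eq:tail}
\Pr[\rB\ge z\,|\,\rX=x]\le G(\beta-z)+o(1).
\end{equation}

\subsection{Achievability}
The sender describes an output of $W$ with a message whose length depends on $A_s$. Long messages are lost more often, so the sender chooses them more often to compensate.

Let $\beta>\beta_\epsilon$. By continuity there is $\eta\in(0,\epsilon)$ such that, for all $v\in[v_{\min}(W),v_{\max}(W)]$,
\begin{equation}\label{eq:slack}
\int_0^{1-\epsilon+\eta}\frac{du}{G\big(\beta-2\eta-\max\{\sqrt v\,\Phi^{-1}(u),-1/\eta\}\big)}<1 .
\end{equation}
For each $s$, let $W^-_s\le W_s^{\otimes n}$ be the part of mass $1-\epsilon+\eta$ on which $A_s$ is smallest. The \emph{level} of $t$ is $\max\{A_s(t),-1/\eta\}$ rounded up to a multiple of $\eta$. Let $w_k$ be the $W_s^-$-mass of level $k$. For large $n$ and all $s$, the levels with $w_k>0$ lie in a fixed finite set, and
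\begin{equation}\label{eq:feasible}
\sum_k\frac{w_k}{G(\beta-\eta-k)}\le1 .
\end{equation}
Indeed, the sum is at most the integral in~\eqref{eq:slack} with the quantile function of $A_s$ in place of $\sqrt v\,\Phi^{-1}$. By Lemma~\ref{lem:clt}, any sequence of inputs has a subsequence along which these quantiles are bounded above on $(0,1-\epsilon+\eta]$ and have limits at most $\sqrt v\,\Phi^{-1}(u)$ for an admissible $v$. Bounded convergence then gives~\eqref{eq:feasible}.

Let $\bar Q$ be the uniform mixture of $(P'W)^{\otimes n}$ over all types $P'$. The parties share independent samples from $\bar Q$ and proceed as follows.
\begin{enumerate}
\item On input $s$, the sender picks level $k$ with probability $w_k/G(\beta-\eta-k)$, and gives up with the remaining probability.
\item She applies rejection sampling to the first $M_k\defeq\lceil e^{nC(W)+(k+\eta/2)\sqrt n}\rceil$ samples. The target is $W_s^-$ conditioned on level $k$. She gives up if no sample is accepted.
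\item She sends $k$ with $\lceil n^{1/4}\rceil$ uses of $V$. With the remaining uses she sends the accepted index, by an optimal code of size $M_k$ whose messages are permuted using common randomness.
\item The receiver outputs the sample with the decoded index.
\end{enumerate}
The target in step 2 is at most $(n+1)^{|\set S|}e^{nC(W)+k\sqrt n}\bar Q/w_k$. By~\cite[proof of Lemma~1]{crbt}, an accepted sample has exactly the target law, and no sample is accepted with probability $\pi_k\le\exp(-w_k(n+1)^{-|\set S|}e^{\eta\sqrt n/2})$. Hence $w_k\pi_k=o(1)$ uniformly in $s$.

By the second-order coding theorem~\cite{strassen,hayashi,ppv}, $m-o(\sqrt n)$ uses of $V$ carry $e^{mC(V)-z\sqrt n+o(\sqrt n)}$ equiprobable messages with success probability at least $G(z)-o(1)$. So for every index, step 3 succeeds with probability at least $G(\beta-k-\eta/2)-o(1)\ge G(\beta-\eta-k)$.

It follows that $\widetilde W_s\ge(1-\pi_k)W^-_s$ on level $k$. Thus $\widetilde W_s$ and $W_s^{\otimes n}$ have common mass at least $1-\epsilon+\eta-o(1)$, and the error is at most $\epsilon$ for large $n$.

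\subsection{Converse}\label{sec:converse}
Suppose that error at most $\epsilon$ is possible for infinitely many $n$. Fix $v\in[v_{\min}(W),v_{\max}(W)]$ and a capacity-achieving $P$ that attains it. Restrict $\set S$ to the support of $P$, and put $R_t(s)\defeq P(s)W(t|s)/(PW)(t)$. The pair $(V,R)$ is unmatched.

Run the code on $\rS\sim P^{\otimes n}$ and put $\rA\defeq(\imath(\rS,\rT)-nC(W))/\sqrt n$. Let $\rA^*$ be the same statistic under the true channel $W^{\otimes n}$. It converges in law to a centered normal variable of variance $v$. By the error bound, we may couple it to the protocol so that $\Pr[\rA\ne\rA^*]\le\epsilon$.

Fix a small $\eta>0$. Apply Proposition~\ref{prop:threshold} to each realization of $(f,g)$, with $a=\eta\sqrt n/5$ and with $\delta$ so small that~\eqref{eq:exceptional} is at most $\eta$ for large $n$. Put $\rv L\defeq(L(\rX)-3a-nC(W))/\sqrt n$. For large $n$, the premise of~\eqref{eq:lower} holds whenever $\rA\ge-n^{1/4}$. Hence the event
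\[
\set G\defeq\{\rA^*-\eta\le\rv L\le\rB\}
\]
has probability at least $1-\epsilon-2\eta$ for large $n$.

Let $w(z)\defeq1/(G(\beta-z)+\eta)$, an increasing bounded function. The variable $\rv L$ depends only on $(f,g,\rX)$, and given these, $\rY$ has law $V_\rX^{\otimes m}$. So~\eqref{eq:tail} gives, for large $n$,
\[
1\ge\E\big[\one\{\rB\ge\rv L\}\,w(\rv L)\big]\ge\E\big[\one_{\set G}\,w(\rA^*-\eta)\big]\ge\int_0^{1-\epsilon-2\eta}w\big(\xi_n(u)-\eta\big)\,du .
\]
Here $\xi_n$ is the quantile function of $\rA^*$, and the last step holds because $w$ is increasing. Let $n\to\infty$, so that $\xi_n(u)\to\sqrt v\,\Phi^{-1}(u)$, and then let $\eta\to0$. Fatou's lemma gives $\int_0^{1-\epsilon}du/G(\beta-\sqrt v\,\Phi^{-1}(u))\le1$. As $v$ was arbitrary, $\Psi_\epsilon(\beta)\le1$, that is, $\beta\ge\beta_\epsilon$. This proves Theorem~\ref{thm:main}.\hfill$\square$

\section{Interconversion with No-Signaling Assistance}\label{sec:ns}

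A no-signaling code can adapt the level to the noise. The result is the same comparison of two normal distribution functions that appears in the resonance of other resources~\cite{kh,kct}.

\begin{proof}[Proof of Theorem~\ref{thm:ns}]
For the converse, define $\rS$, $R$, $\rA$ and $\rA^*$ as in Section~\ref{sec:converse}. Write $N(t|y)$ for the $t$-marginal of the code. Summing over the types $P'$ of $x$,
\[
\E\,e^{\imath(\rS,\rT)-\jmath_V(\rX,\rY)}\le\sum_{P',y}(P'V)^{\otimes m}(y)\sum_{s,t}N(t|y)\prod_iR_{t_i}(s_i)\le(m+1)^{|\set X|}.
\]
So $\rA\le\rB+o(1)$ with probability tending to one. By~\eqref{eq:tail}, $\Pr[\rA\le z]\ge\Phi((z-\beta)/\tau)-o(1)$, whereas $\Pr[\rA^*\le z]\to\Phi(z/\sigma)$. The error is at least the difference of these probabilities.

For achievability, let $P$ now achieve the capacity of $V$, and let $(\rX,\rY)\sim P^{\otimes m}V^{\otimes m}$. Put $\ell(x,y)\defeq\ln[V^{\otimes m}(y|x)/(PV)^{\otimes m}(y)]$. The variable $(\ell(\rX,\rY)-nC(W))/\sqrt n$ is asymptotically normal with mean $\beta$ and variance $\tau^2$. Round it down to the grid $\eta\mathbb Z\cap[-1/\eta,1/\eta]$, or to $-\infty$ below the grid, and call the result $\rB'$. For large $n$, each value of $\rB'$ has probability at least some $p_0>0$.

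For each $s$, couple $\rB'$ with $\rT\sim W^{\otimes n}_s$ by a cyclic shift of quantiles, so that
\[
\Pr[A_s(\rT)>\rB'-\eta]\le\sup_z\big(\Pr[\rB'-\eta\le z]-\Pr[A_s(\rT)\le z]\big).
\]
By Lemma~\ref{lem:clt}, this is at most $\epsilon^{\mathrm{NS}}(\beta)+\zeta(\eta)+o(1)$ uniformly in $s$, where $\zeta(\eta)\to0$ as $\eta\to0$.

Let $K(t|s,x,y)$ be the conditional probability of $\rT=t$ given $\rB'$, set to zero if $A_s(t)>\rB'-\eta$. Then $K\le W_s^{\otimes n}(t)/p_0$. For every $y$ and $a$, Markov's inequality gives $P^{\otimes m}\{x:\ell(x,y)\ge a\}\le e^{-a}$. Hence, for large $n$,
\[
\sum_xP^{\otimes m}(x)K(t|s,x,y)\le\frac{W_s^{\otimes n}(t)}{p_0}\,e^{-\jmath_W(s,t)-\eta\sqrt n}\le\tfrac12\bar Q(t).
\]
For fixed $(s,y)$, the measure $P^{\otimes m}(x)K(t|s,x,y)$ thus has marginals dominated by $P^{\otimes m}$ and $\bar Q$. Add to it the product of the two marginal deficits, divided by their common mass. The result $N(x,t|s,y)$ has marginals exactly $P^{\otimes m}$ and $\bar Q$, so it is a no-signaling code. The simulated row $\widetilde W_s$ dominates the law of $\rT$ on the event $A_s(\rT)\le\rB'-\eta$. Its error is therefore at most $\epsilon^{\mathrm{NS}}(\beta)+\zeta(\eta)+o(1)$.
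\end{proof}

\section{Application to Joint Source-Channel Coding}\label{sec:jscc}

We prove Theorem~\ref{thm:jscc}. Write $C=C(V)$ and $b_n\defeq\sqrt{m\,v_{\min}(V)\ln n}$. The claim is $\lambda n(D_n-D^\star)=(1+o(1))b_n$.

\subsection{Achievability}
This is the classical separation argument~\cite{pilc}. Let $M=\lfloor e^{mC-b_n}/n\rfloor$. Shannon's random coding bound and the Berry--Esseen theorem give a channel code of size $M$ with average error at most $\Phi(-\sqrt{\ln n})+O(n^{-1/2})=O(n^{-1/2})$.

Let $K$ be an optimal test channel at rate $r_n=(\ln M)/n$. On a source type $P'$, its mutual information is at most $r_n+O(\norm{P'-P})$. Mix $K$ with a constant channel, with weight $O(\norm{P'-P}+(\ln n)/n)$. The type covering lemma~\cite{berger,ck} then covers the type class with $M/(n+1)^{|\set S|}$ words, at distortion $D(r_n)+O(\norm{P'-P}+(\ln n)/n)$. Averaging over types gives a source code of size $M$ with distortion $D(r_n)+O(n^{-1/2})$.

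Joining the two codes by a random permutation of the messages gives
\[
D_n\le D(r_n)+O(n^{-1/2})=D^\star+(1+o(1))\frac{b_n}{\lambda n}.
\]

\subsection{Converse}
By the dual form of the rate-distortion function~\cite[Sec.~2.5]{berger}, there is a function $\psi>0$ on $\set S$ such that
\[
\sum_sP(s)\psi(s)e^{-\lambda d(s,t)}\le1\ \text{ for all }t,\qquad \sum_sP(s)\ln\psi(s)=\rho C+\lambda D^\star .
\]
Let $R_t(s)\propto P(s)\psi(s)e^{-\lambda d(s,t)}$. Then $(V,R)$ is unmatched, and $\ln(R_t(s)/P(s))\ge\ln\psi(s)-\lambda d(s,t)$. For an optimal code, which we may take to be deterministic, this gives
\begin{equation}\label{eq:dual}
\lambda n(D_n-D^\star)\ge mC-\E\,\imath(\rS,\rT).
\end{equation}

Fix $\eta\in(0,\frac16)$, and let $\set F$ be the event $\jmath_V(\rX,\rY)<mC-(1-\eta)b_n$. For large $n$,
\begin{equation}\label{eq:fail}
\Pr[\set F\,|\,\rX=x]\ge n^{-(1-\eta)/2}\quad\text{for all }x .
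\end{equation}
To see this, note that $\jmath_V(x,\rY)$ is a sum of bounded independent terms with mean at most $mC$. If $P_x$ lies in a small neighborhood of the capacity-achieving inputs, the variance is at least $(1-\eta/2)\,m\,v_{\min}(V)$. The Berry--Esseen theorem then bounds the probability below by $\Phi\big(-(1-\eta)\sqrt{(\ln n)/(1-\eta/2)}\big)-O(n^{-1/2})$, which gives~\eqref{eq:fail}. Outside that neighborhood the mean is at most $mC-\Omega(n)$, and the probability tends to one.

Apply Proposition~\ref{prop:threshold} with $a=\eta b_n$ and with $\delta$ so small that~\eqref{eq:exceptional} is $O(1/n)$. By Hoeffding's inequality, there is a constant $c$ such that $\jmath_V+2a\le mC+cb_n$ except with probability $O(1/n)$. Outside these events, \eqref{eq:upper} and~\eqref{eq:lower} give
\[
\imath(\rS,\rT)\le\begin{cases}mC-(1-6\eta)b_n&\text{if }L(\rX)\le mC-(1-4\eta)b_n,\\ mC+cb_n-\gamma n\,\one_{\set F}&\text{otherwise.}\end{cases}
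\]
In the second case we used that $\set F$ implies $\jmath_V<L(\rX)-3a$. By~\eqref{eq:fail}, the second bound has conditional expectation given $\rX$ at most $mC+cb_n-\gamma n^{(1+\eta)/2}$, which is below $mC-b_n$ for large $n$. Since $|\imath|=O(n)$, the exceptional events contribute $O(1)$. Thus $\E\,\imath\le mC-(1-6\eta)b_n+O(1)$. Insert this in~\eqref{eq:dual} and let $\eta\to0$.\hfill$\square$

\section{Discussion and Conclusions}\label{sec:conclusion}

For almost all pairs of channels, common randomness does not allow the noise of the resource to serve as the noise of the target. The second-order irreversibility found in~\cite{crbt} therefore persists for direct conversion between noisy channels, and Theorem~\ref{thm:main} gives its exact size.

Two cases are not covered by our converse. If $V$ and $W$ share a nontrivial cross-ratio, part of the conversion may be done without coding, and we do not know the second-order rate in general. If $V$ has zeros, the bounded likelihood ratios used in Section~\ref{sec:structure} are not available. The achievability bound of Section~\ref{sec:asymptotic} holds in both cases, provided $v_{\min}(V)>0$.

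Our argument gives no useful estimate of the $o(\sqrt n)$ term, and the example of two nearly equal BSCs shows that this term cannot be uniform in the channels. It is also open where entanglement assistance lies between Theorems~\ref{thm:main} and~\ref{thm:ns}.

\appendices
\section{Proof of Lemma~\ref{lem:entropy}}
For an input law $p$, Pinsker's inequality and the distinctness of the rows give, for some $c_0>0$,
\[
I(\rX;\rY)\ge\frac12\sum_xp(x)\norm{V_x-pV}^2\ge\frac18\sum_{x,x'}p(x)p(x')\norm{V_x-V_{x'}}^2\ge c_0\big(1-\max_xp(x)\big).
\]
Fano's inequality gives $H(\rX)\le c\sqrt{1-\max_xp(x)}$. Apply both bounds for each value of $\rv N$ and use Jensen's inequality.\hfill$\square$

\section{Proof of Lemma~\ref{lem:gap}}
Suppose that no $\theta$ works. Both $\pi'$ and $H(\rX|\rS)_\pi$ are continuous in $\pi$. By compactness, there are $t\ne t'$, $b,b'$ and $\pi$ such that the two marginals equal $R_t$ and $R_{t'}$, and $\rX=\xi(\rS)$ under $\pi$ for some map $\xi$. Then
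\[
R_{t'}(s)\propto R_t(s)\,\frac{V(b'|\xi(s))}{V(b|\xi(s))}.
\]
So $R_t$ and $R_{t'}$ have the same support. They are distinct, so $R_{t'}/R_t$ takes different values at two points $s,s'$ of this support. The quotient of these values is a cross-ratio of $R$ other than $1$. It equals the cross-ratio of $V$ on the inputs $\xi(s),\xi(s')$ and outputs $b',b$, a contradiction.\hfill$\square$

\section{Proof of Lemma~\ref{lem:kkl}}
Let $\varphi=\sum_{\set A}\varphi_{\set A}$ be the orthogonal (Efron--Stein) decomposition over sets of coordinates, so that $\partial_j\varphi=\sum_{\set A\ni j}\varphi_{\set A}$. Let $N_\varrho$ multiply each $\varphi_{\set A}$ by $\varrho^{|\set A|}$. For $\varrho=\alpha^{1/4}/\sqrt3$, the general hypercontractivity theorem~\cite[Ch.~10]{odonnell} states that $\norm{N_\varrho h}_2\le\norm h_{4/3}$ for all $h$. By H\"older's inequality, $\norm{N_\varrho\partial_j\varphi}_2^2\le\sqrt b\,\norm{\partial_j\varphi}^2_2$. Splitting the sum at $|\set A|=k$ gives
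\[
\Var\varphi=\sum_{\set A\neq\emptyset}\norm{\varphi_{\set A}}_2^2\le\sum_j\Big(\varrho^{-2k}\norm{N_\varrho\partial_j\varphi}_2^2+\frac1k\norm{\partial_j\varphi}_2^2\Big).
\]
Take $\omega(b)=\inf_{k\ge1}(\varrho^{-2k}\sqrt b+1/k)$.\hfill$\square$

\section{Proof of Lemma~\ref{lem:clt}}
The variable $\jmath_K(x,\rY)$ is a sum of $k$ independent terms of size $O(\ln k)$. Its mean is $kI(P_x,K)\le kC(K)$. Pass to a subsequence along which $P_x$ converges and $\sqrt k\,(I(P_x,K)-C(K))$ converges in $[-\infty,0]$.

If the limiting type does not achieve capacity, Chebyshev's inequality gives the first alternative. Otherwise $P_xK$ converges to the capacity-achieving output distribution, which is positive. The terms are then bounded, and their average variance tends to some $v\in[v_{\min}(K),v_{\max}(K)]$. The Lindeberg central limit theorem, or Chebyshev's inequality if $v=0$, gives the first alternative when the normalized mean tends to $-\infty$ and the second when it does not.\hfill$\square$

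\end{document}
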